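\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Er}{E^{\mathrm{rad}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Robust virtual and finite element methods for the Cahn--Hilliard equation:\\ the sharp mesh condition for the interface limit}
\author{Claude}
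\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fine a mesh must be for a discretization of the Cahn--Hilliard equation with interface width $\eps$ to reproduce the Mullins--Sekerka flow. We consider methods of any order $k$, including conforming finite elements and nonconforming virtual elements on polygonal meshes, and the quartic potential continued with quadratic growth. If $h^{2k}/\eps^{2k+1}\to0$ and the time step is $o(\eps^3)$, a subsequence of the fully discrete solutions converges to a varifold solution of the Mullins--Sekerka flow. This holds for all times, through topological changes, and without any regularity assumption. The mesh condition cannot be improved: once $h^{2k}/\eps^{2k+1}$ exceeds a constant, there are quasi-uniform meshes on which the discrete interface is frozen for all time, however small $h/\eps$ is. In particular, no fixed number of cells per interface width guarantees the correct limit.
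\end{abstract}

\noindent{\small\textbf{Keywords:} virtual element method; fourth order problems; Cahn--Hilliard equation; Mullins--Sekerka flow; pollution effect; pinning.}

\section{Introduction}

The virtual element method (VEM) \cite{basic} provides discretizations of arbitrary order on polygonal meshes, and it has proved particularly useful for fourth order problems. Dedner and Hodson \cite{DH} gave a general construction of nonconforming spaces and projection operators for such problems, with an emphasis on robustness with respect to a small parameter. Their analysis is linear. They end with simulations of two nonlinear models, for which they leave the theory open. The first is the Cahn--Hilliard equation, computed on a mesh whose size $h$ is close to the interface width $\eps$. For fixed $\eps$, virtual element methods for this equation are studied in \cite{ABSV,LC,DH2}, and related nonlinear fourth order systems are treated in \cite{AMS}.

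In a phase field computation the object of interest is the interface. As $\eps\to0$ it moves by the Mullins--Sekerka (or two-phase Hele-Shaw) flow \cite{Pego,ABC}. Chen \cite{Chen96} proved this for all times, in a varifold formulation which allows components to merge and to vanish. A scheme is robust for this problem if it has the same limit. The practical question is how small $h$ must be, relative to $\eps$, for that to happen. A common rule is to place a fixed number of cells across the interface.

The rigorous results are far from this rule. Feng and Prohl \cite{FP} used the spectral estimate of \cite{Chen94} to obtain error bounds that are polynomial in $1/\eps$, and deduced convergence of the numerical interface. Their approach has been extended to discontinuous Galerkin methods \cite{FLX} and to the Morley element \cite{WL}. It applies while the limit flow is smooth, and it requires $h$ to lie below a power of $\eps$ that is dictated by the proof. In the other direction, it is known that a lattice can pin an interface \cite{BGN} and can change the limit of a phase field energy \cite{BY}. To our knowledge, the correct relation between $h$, $\eps$ and the order $k$ has not been identified, and no explicit relation is known to give convergence past singularities.

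We show that the decisive quantity is
\begin{equation}\label{eq:key}
\frac{h^{2k}}{\eps^{2k+1}}=\frac1\eps\Big(\frac h\eps\Big)^{2k}.
\end{equation}
The mesh changes the surface tension by a relative amount $(h/\eps)^{2k}$. This amount may vary over distances of order $\eps$, so it produces a spurious force of size \eqref{eq:key}, which competes with the curvature. With $1/\eps$ as the wavenumber, \eqref{eq:key} is the quantity that governs the pollution effect for the Helmholtz equation \cite{IB,DW}. A pollution effect for minimizers of the Ginzburg--Landau energy is studied in \cite{CFH}. Our contributions are the following.

(i) We prove that the fully discrete solutions subconverge, globally in time, to a varifold solution of the Mullins--Sekerka flow when \eqref{eq:key} tends to zero (Theorem~\ref{thm:main}). For $k=1$ the condition is $h\ll\eps^{3/2}$, and for $k=3$ it is $h\ll\eps^{7/6}$.

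(ii) The only approximation property we need is a negative norm estimate for the Poisson problem. In Section~\ref{sec:spaces} we verify it for finite elements and for nonconforming virtual elements of every order.

(iii) The main tool is a backward error estimate (Section~\ref{sec:error}). It shows that every discrete state of bounded energy and moderate dissipation satisfies the diffuse Gibbs--Thomson law up to \eqref{eq:key} and harmless terms. No exact solution enters this estimate.

(iv) We prove that the condition is sharp for every $k$. If \eqref{eq:key} exceeds a constant, the interface can be pinned forever (Theorem~\ref{thm:pin}).

The backward error estimate starts from an elliptic reconstruction in the sense of Makridakis and Nochetto \cite{MN}, and then uses an iterated splitting reminiscent of the one in \cite{CFN} for wave problems. Once it is available, the passage to the limit follows the strategy of Chen \cite{Chen96}. We discretize the usual split form of the equation \cite{EFM}, because it has a discrete energy law. The primal $H^2$ scheme used in \cite{DH} is not covered.

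\section{The continuous problem}

Let $d\ge2$, and let $\Omega$ be a flat $d$-dimensional torus or a bounded connected domain in $\R^d$ with $C^\infty$ boundary. On the torus all boundary conditions are void. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_s$ and $|\cdot|_s$ for the norm and seminorm of $H^s(\Omega)$, and $\bar\ph$ for the mean value of $\ph$. For $s\ge2$ let $H^s_N=\{\ph\in H^s(\Omega):\partial_n\ph=0\}$. A vector field is called \emph{admissible} if it is smooth on $\overline\Omega$ and tangential on $\partial\Omega$.

For $0<\eps\le1$ the Cahn--Hilliard equation is
\[
\partial_tu=\Delta\mu,\qquad \mu=-\eps\Delta u+\eps^{-1}W'(u)\quad\text{in }\Omega,\qquad \partial_nu=\partial_n\mu=0\quad\text{on }\partial\Omega .
\]

\begin{assumption}\label{ass:W}
The potential $W\in C^\infty(\R)$ is even, $W(s)=\frac14(1-s^2)^2$ for $|s|\le2$, $W''(s)\ge2$ for $|s|\ge1$, and $W''(s)$ equals a constant $\Lambda$ for all large $|s|$.
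\end{assumption}

This is the customary truncation of the quartic potential. It may be placed arbitrarily far out, so our convergence result also applies to the quartic itself whenever the discrete solutions are uniformly bounded. The assumption implies that $W''\ge-1$, that $W(s)$ is comparable to $(|s|-1)^2$, and that $\sqrt W$ is Lipschitz continuous. Moreover,
\[
g(s):=\Lambda s-W'(s)
\]
is bounded together with all its derivatives. We set $G=\sqrt{2W}$, $\Phi(s)=\int_0^sG$ and $\sigma=2\Phi(1)=2\sqrt2/3$. The energy density, the energy and the stress tensor are
\[
\rho_\eps(w)=\frac\eps2|\nabla w|^2+\frac{W(w)}\eps,\qquad E(w)=\int_\Omega\rho_\eps(w),\qquad \Sigma_\eps(w)=\rho_\eps(w)I-\eps\nabla w\otimes\nabla w .
\]
For $w\in H^2_N$ and admissible $B$, integration by parts gives the identity (see \cite{LM})
\begin{equation}\label{eq:stress}
\int_\Omega\Sigma_\eps(w):\nabla B=-\big(-\eps\Delta w+\eps^{-1}W'(w),\,B\cdot\nabla w\big).
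\end{equation}

In the Mullins--Sekerka flow, $u$ takes the values $\pm1$ and $\partial_tu=\Delta\mu$ holds in the sense of distributions. On the interface, $2\mu$ equals $\sigma$ times the mean curvature; this is the Gibbs--Thomson law. For $u\in BV(\Omega;\{\pm1\})$ we denote the area of the interface by $P(u)=\frac12|\nabla u|(\Omega)$ and its normal by $\nu$.

\begin{definition}\label{def:sol}
A \emph{varifold solution} with initial value $u_0\in BV(\Omega;\{\pm1\})$ consists of
\begin{itemize}
\item a function $u\in C([0,\infty);L^2(\Omega))$ with values in $BV(\Omega;\{\pm1\})$,
\item a potential $\mu\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$ and an energy $\cE:[0,\infty)\to[0,\infty)$,
\item measurable families of nonnegative measures $\lambda_t$ on $\overline\Omega$ and of symmetric matrix fields $N_t\ge0$ with $\tr N_t\le1$,
\end{itemize}
such that the following hold.
\begin{enumerate}[label=(W\arabic*)]
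\item $(u(t)-u_0,\ph)=-\int_0^t(\nabla\mu,\nabla\ph)$ for all $t\ge0$ and $\ph\in H^1(\Omega)$.
\item $\int_{\overline\Omega}(I-N_t):\nabla B\dd\lambda_t=\int_\Omega u\dv(\mu B)$ for almost every $t$ and all admissible $B$.
\item $\lambda_t\ge\frac\sigma2|\nabla u(t)|$ and $\lambda_t(\overline\Omega)=\cE(t)$ for almost every $t$.
\item $\cE(0)=\sigma P(u_0)$, and $\cE(t)+\int_s^t\|\nabla\mu\|^2\le\cE(s)$ for $0\le s\le t$.
\end{enumerate}
\end{definition}

This is the notion introduced in \cite{Chen96}, with the varifold encoded by the pair $(\lambda_t,N_t)$. If $\lambda_t=\frac\sigma2|\nabla u(t)|$ and $N_t=\nu\otimes\nu$, then (W2) is the $BV$ form of the Gibbs--Thomson law used in \cite{LS}. We need two classical results.

\begin{theorem}[Modica \cite{Mod87,Mod85}]\label{thm:modica}
\begin{enumerate}[label=\rm(\alph*)]
\item If $\eps_n\to0$ and the energies $E(w_n)$ are bounded, then a subsequence of $w_n$ converges in $L^2(\Omega)$ to some $u\in BV(\Omega;\{\pm1\})$, and along it $\sigma P(u)\le\liminf E(w_n)$.
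\item Every bounded solution of $\Delta w=W'(w)$ in $\R^d$ satisfies $\frac12|\nabla w|^2\le W(w)$.
\end{enumerate}
\end{theorem}

Part (a) is usually stated in $L^1$. Convergence in $L^2$ follows because $\||w_n|-1\|\to0$.

\section{The discrete problem and an abstract convergence result}

Fix $k\ge1$. A discretization with mesh size $h$ consists of a finite dimensional space $V_h$, a linear \emph{value projection} $\Pi_0:V_h\to L^2(\Omega)$, and a symmetric positive semidefinite bilinear form $a_h$ on $V_h$. We write $|v|_a=a_h(v,v)^{1/2}$.

\begin{assumption}\label{ass:disc}
The following hold, with a constant $C_A$ independent of $h$.
\begin{enumerate}[label=(A\arabic*)]
\item The kernel of $a_h$ is spanned by an element $1\in V_h$ with $\Pi_01=1$.
\item For $\ph\in H^2_N$ define $R_h\ph\in V_h$ by $(\Pi_0R_h\ph-\ph,1)=0$ and
\[
a_h(R_h\ph,v)=(-\Delta\ph,\Pi_0v)\qquad\forall v\in V_h .
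\]
Then for $1\le i,j\le k$, $\ph\in H^{i+1}_N$ and $\chi\in H^{j-1}(\Omega)$,
\[
|(\ph-\Pi_0R_h\ph,\chi)|\le C_Ah^{i+j}\|\ph\|_{i+1}\|\chi\|_{j-1}.
\]
\end{enumerate}
\end{assumption}

Given a time step $\tau$ and $u_h^0\in V_h$, the backward Euler scheme determines $u_h^m,\mu_h^m\in V_h$ for $m\ge1$ from
\begin{align}
(\Pi_0u_h^m-\Pi_0u_h^{m-1},\Pi_0v)+\tau a_h(\mu_h^m,v)&=0,\label{eq:s1}\\
\eps a_h(u_h^m,v)+\eps^{-1}(W'(\Pi_0u_h^m),\Pi_0v)&=(\Pi_0\mu_h^m,\Pi_0v),\label{eq:s2}
\end{align}
for all $v\in V_h$. We set $u_h(0)=u_h^0$, and $u_h(t)=u_h^m$, $\mu_h(t)=\mu_h^m$ for $(m-1)\tau<t\le m\tau$. The discrete energy is
\[
E_h(v)=\frac\eps2|v|_a^2+\frac1\eps\int_\Omega W(\Pi_0v).
\]
The next lemma is standard.

\begin{lemma}\label{lem:energy}
If $\tau\le\eps^3$, then \eqref{eq:s1}--\eqref{eq:s2} has a unique solution. The mean of $\Pi_0u_h^m$ is conserved, and
\begin{equation}\label{eq:energy}
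E_h(u_h^m)+\tau\Big(1-\frac\tau{8\eps^3}\Big)|\mu_h^m|_a^2\le E_h(u_h^{m-1}).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in V_h$ with the same mean as $u_h^{m-1}$, equation \eqref{eq:s1} defines $\mu(u)$ up to a constant. A minimizer of $E_h(u)+\frac\tau2|\mu(u)|_a^2$ exists, and it solves \eqref{eq:s2} for a suitable choice of the constant. The difference $(u',\mu')$ of two solutions satisfies
\[
\eps|u'|_a^2+\tau|\mu'|_a^2\le\eps^{-1}\|\Pi_0u'\|^2\le\eps^{-1}\tau|u'|_a|\mu'|_a .
\]
Since $\tau<4\eps^3$, both differences are constants. Taking $v=1$ shows that they vanish.

Now let $\delta=u_h^m-u_h^{m-1}$. Test \eqref{eq:s1} with $\mu_h^m$ and \eqref{eq:s2} with $\delta$, and use $W''\ge-1$. This gives
\[
E_h(u_h^m)-E_h(u_h^{m-1})+\tau|\mu_h^m|_a^2\le\frac1{2\eps}\|\Pi_0\delta\|^2-\frac\eps2|\delta|_a^2 .
\]
By \eqref{eq:s1},
\begin{equation}\label{eq:incr}
\|\Pi_0\delta\|^2\le\tau|\mu_h^m|_a|\delta|_a ,
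\end{equation}
and Young's inequality yields \eqref{eq:energy}.
\end{proof}

We can now state the convergence theorem. Its proof occupies Sections~\ref{sec:error} and~\ref{sec:limit}.

\begin{theorem}[Convergence to the sharp interface limit]\label{thm:main}
Let Assumptions~\ref{ass:W} and~\ref{ass:disc} hold. Consider a sequence of parameters $(\eps,h,\tau)$ with
\begin{equation}\label{eq:cond}
\eps\to0,\qquad \frac{h^{2k}}{\eps^{2k+1}}\to0,\qquad \frac\tau{\eps^3}\to0 .
\end{equation}
Let $u_0\in BV(\Omega;\{\pm1\})$ be nonconstant, and suppose that $\Pi_0u_h^0\to u_0$ in $L^2(\Omega)$ and $E_h(u_h^0)\to\sigma P(u_0)$. Then there is a varifold solution with initial value $u_0$ such that, along a subsequence,
\[
\sup_{0\le t\le T}\|\Pi_0u_h(t)-u(t)\|\to0\quad\text{and}\quad E_h(u_h(T))\to\cE(T)\qquad\text{for every }T\ge0 .
\]
Moreover, at almost every time at which $\cE(t)=\sigma P(u(t))$, we have $\lambda_t=\frac\sigma2|\nabla u(t)|$ and $N_t=\nu\otimes\nu$.
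\end{theorem}

\begin{remark}
If the initial interface is a smooth closed hypersurface in $\Omega$, one may take $u_h^0=R_h\ph_\eps$, where $\ph_\eps$ is the usual cut-off $\tanh$ profile. Indeed $\|\ph_\eps\|_2=O(\eps^{-3/2})$, so (A2) with $i=j=1$ gives $E_h(u_h^0)=E(\ph_\eps)+O(h^2/\eps^2)$.
\end{remark}

\begin{remark}
The coupling of $\tau$ and $\eps$ enters only through Lemma~\ref{lem:energy}. If each step is taken to be a minimizer of the functional in its proof, then $\tau\to0$ suffices. The same argument then gives Theorem~\ref{thm:main} with a factor $\frac12$ in front of the integral in (W4).
\end{remark}

In what follows, $\lesssim$ hides constants that depend only on $\Omega$, $W$, $k$, $C_A$ (or the mesh regularity), and a bound for the energy.

\section{The virtual element spaces}\label{sec:spaces}

We verify Assumption~\ref{ass:disc} for two families of methods. In both cases we use the solution $\psi$ of $-\Delta\psi=\chi-\bar\chi$, $\partial_n\psi=0$, $\bar\psi=0$. It satisfies $\|\psi\|_{j+1}\lesssim\|\chi\|_{j-1}$, and the definition of $R_h$ gives
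\begin{equation}\label{eq:dual}
(\ph-\Pi_0R_h\ph,\chi)=(\nabla\ph,\nabla\psi)-a_h(R_h\ph,R_h\psi).
\end{equation}

\begin{example}[Conforming spaces]\label{ex:fem}
Let $V_h\subset H^1(\Omega)$ contain the constants and satisfy $\inf_{v\in V_h}|\ph-v|_1\lesssim h^i\|\ph\|_{i+1}$ for $1\le i\le k$. Take $\Pi_0=I$ and $a_h(u,v)=(\nabla u,\nabla v)$. The right hand side of \eqref{eq:dual} equals $(\nabla(\ph-R_h\ph),\nabla(\psi-R_h\psi))$, so (A2) holds. This covers Lagrange elements and splines of degree $k$ in any dimension, with exact element maps at a curved boundary.
\end{example}

Now let $\Omega$ be a two-dimensional torus, meshed by polygons $K$ of diameter $h_K\le h$. We assume that each $K$ is star shaped with respect to a ball of radius $\gtrsim h_K$ and has edges of length $\gtrsim h_K$. Let $V_h$ be the nonconforming virtual element space of order $k$ from \cite{ALM,CMS}. Its degrees of freedom are the edge moments up to order $k-1$ and the interior moments up to order $k-2$. In the notation of \cite{DH} this is the dof tuple $(-1,-1,k-1,-1,k-2)$.

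Write $\cP^j$ for the elementwise $L^2$ projection onto polynomials of degree $j$, $\nabla_h$ for the elementwise gradient, and $|v|_{1,h}=\|\nabla_hv\|$. The projections $\Pi_0=\cP^k$ and $\Pi_1=\cP^{k-1}\nabla_h$ are computable from the degrees of freedom. We take
\[
a_h(u,v)=(\Pi_1u,\Pi_1v)+S_h(u,v),
\]
where $S_h$ is the usual stabilization applied to $u-\Pi_0u$ and $v-\Pi_0v$. Let $\ph_I\in V_h$ have the same degrees of freedom as $\ph$. We use the following facts from \cite{ALM,CMS}, valid for $v\in V_h$ and $1\le i\le k$:
\begin{gather}
|v|_{1,h}\lesssim|v|_a\lesssim|v|_{1,h},\qquad S_h(v,v)\lesssim|v-\Pi_0v|_{1,h}^2,\label{eq:v1}\\
\|\ph-\ph_I\|+h|\ph-\ph_I|_{1,h}\lesssim h^{i+1}\|\ph\|_{i+1},\qquad
|(\nabla\ph,\nabla_hv)+(\Delta\ph,v)|\lesssim h^i\|\ph\|_{i+1}|v|_{1,h}.\label{eq:v2}
\end{gather}

\begin{lemma}
The nonconforming virtual element method satisfies Assumption~\ref{ass:disc}.
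\end{lemma}

\begin{proof}
A piecewise constant function with continuous edge means is constant, which gives (A1).

Since $\ph$ and $\ph_I$ share their degrees of freedom, $\Pi_1\ph_I=\cP^{k-1}\nabla\ph$, and $\ph-\Pi_0\ph_I$ is orthogonal to piecewise polynomials of degree $k-2$. By \eqref{eq:v1}--\eqref{eq:v2} and polynomial approximation,
\[
S_h(\ph_I,\ph_I)^{1/2}\lesssim h^i\|\ph\|_{i+1},\qquad \|\ph-\Pi_0\ph_I\|\lesssim h^{i+1}\|\ph\|_{i+1}.
\]
For $v\in V_h$ we have
\begin{align*}
a_h(\ph_I-R_h\ph,v)={}&(\cP^{k-1}\nabla\ph-\nabla\ph,\nabla_hv)+S_h(\ph_I,v)\\
&+\big[(\nabla\ph,\nabla_hv)+(\Delta\ph,v)\big]+(\Delta\ph-\cP^k\Delta\ph,\Pi_0v-v).
\end{align*}
Hence $|\ph_I-R_h\ph|_a\lesssim h^i\|\ph\|_{i+1}$. The same statements hold for $\psi$, with $j$ in place of $i$. The right hand side of \eqref{eq:dual} equals
\begin{align*}
&-a_h(R_h\ph-\ph_I,R_h\psi-\psi_I)-(\Delta\ph,\psi-\Pi_0\psi_I)-(\Delta\psi,\ph-\Pi_0\ph_I)\\
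&-(\nabla\ph-\cP^{k-1}\nabla\ph,\nabla\psi-\cP^{k-1}\nabla\psi)+S_h(\ph_I,\psi_I).
\end{align*}
In the second and third terms we may subtract $\cP^{k-2}\Delta\ph$ and $\cP^{k-2}\Delta\psi$, with $\cP^{-1}=0$. All five terms are then $\lesssim h^{i+j}\|\ph\|_{i+1}\|\psi\|_{j+1}$.
\end{proof}

\begin{remark}
A rectangle with natural boundary conditions reduces to a torus by even reflection of the mesh and the data. By uniqueness, the discrete solution on the torus is even.
\end{remark}

\section{Error analysis}\label{sec:error}

Throughout the rest of the paper,
\[
\theta=h/\eps\le1 .
\]
The goal of this section is Theorem~\ref{thm:backward}, which concerns equation \eqref{eq:s2} at a single time level.

\subsection{A smoothing operator}

For $v\in V_h$ let $Jv\in H^2_N$ solve $Jv-h^2\Delta Jv=\Pi_0v$. Then $Jv$ and $\Pi_0v$ have the same mean.

\begin{lemma}\label{lem:J}
For $v\in V_h$ we have $\|\nabla Jv\|\lesssim|v|_a$ and $\|Jv-\Pi_0v\|\lesssim h|v|_a$. In particular $\|\Pi_0v-\overline{\Pi_0v}\|\lesssim|v|_a$.
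\end{lemma}

\begin{proof}
Let $\ph=Jv$ and $Q=\|\nabla\ph\|^2+h^2\|\Delta\ph\|^2$. Then $Q=(\Pi_0v,-\Delta\ph)=a_h(v,R_h\ph)$. Apply (A2) to $\ph-\bar\ph$ with $i=j=1$, and use $\|\ph-\bar\ph\|_2\lesssim\|\Delta\ph\|$. This gives
\[
|R_h\ph|_a^2=(-\Delta\ph,\Pi_0R_h\ph)\le\|\nabla\ph\|^2+Ch^2\|\Delta\ph\|^2\lesssim Q .
\]
Thus $Q\lesssim|v|_a^2$, which proves the first two bounds. The last follows from Poincar\'e's inequality.
\end{proof}

\subsection{Resolvent estimates}

For $\ph\in L^2(\Omega)$ let $T\ph\in H^2_N$ solve $(\Lambda-\eps^2\Delta)T\ph=\ph$. Its discrete counterpart is $T_h\ph=\Pi_0z_h$, where
\[
\eps^2a_h(z_h,v)+\Lambda(\Pi_0z_h,\Pi_0v)=(\ph,\Pi_0v)\qquad\forall v\in V_h .
\]
Both operators are symmetric on $L^2(\Omega)$ and have norm at most $1/\Lambda$. We measure regularity at the scale $\eps$ by the seminorms
\[
[\ph]_s=\sum_{j=1}^s\eps^j|\ph|_j,\qquad[\ph]_0=0 .
\]
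It is important that they do not contain the $L^2$ norm. For a diffuse interface $[\ph]_s$ is of order $\eps^{1/2}$, while $\|\ph\|$ is of order one.

\begin{lemma}\label{lem:reg}
The following hold uniformly in $\eps$, with constants that may depend on $s$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\|T\ph\|+[T\ph]_{s+2}\lesssim\|\ph\|+[\ph]_s$ for $s\ge0$.
\item $[T\ph]_{s+2}\lesssim[\ph]_s$ for $s\ge1$.
\item $\|T\ph\|_{L^\infty}+\eps\|\nabla T\ph\|_{L^\infty}\lesssim\|\ph\|_{L^\infty}$.
\item $[g(\ph)]_s\lesssim[\ph]_s$ if $s=1$ or if $\|\ph\|_{L^\infty}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=T\ph$. Expansion in Neumann eigenfunctions bounds $\eps\|\nabla z\|+\eps^2\|\Delta z\|$ by $C\|\ph\|$, and also by $C\eps\|\nabla\ph\|$. Elliptic regularity and $\eps^2\Delta z=\Lambda z-\ph$ give
\[
\eps^{j+2}|z|_{j+2}\lesssim\eps^{j+2}\|\Delta z\|_j\lesssim\eps^2\|\Delta z\|+[z]_j+[\ph]_j .
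\]
Induction on $j$ proves (a) and (b). Part (c) follows from the maximum principle and from local $W^{2,p}$ estimates on balls of radius $\eps$. Part (d) follows from the chain rule for $s=1$. In general it follows from the Moser estimate $|g(\ph)|_j\le C(\|\ph\|_{L^\infty})\|\nabla\ph\|_{j-1}$.
\end{proof}

Discrete functions have little smoothness, so we split functions into a smooth part and a small rough part. For $z\in H^2_N$ define
\[
\cK(z)=\inf\big\{\theta[z_0]_2+\theta^k[z_1]_{k+1}\ :\ z=z_0+z_1,\ z_0\in H^2_N,\ z_1\in H^{k+1}_N\big\}.
\]

\begin{lemma}\label{lem:res}
For $\ph,\psi\in L^2(\Omega)$,
\[
\|(T-T_h)\ph\|\lesssim\theta\,\cK(T\ph),\qquad|((T-T_h)\ph,\psi)|\lesssim\cK(T\ph)\,\cK(T\psi).
\]
\end{lemma}

\begin{proof}
Let $z=T\ph$, $z'=T\psi$ and $\omega=z-\Pi_0R_hz$. The operator $I-\Pi_0R_h$ annihilates constants, and $\|\zeta-\bar\zeta\|_{i+1}\lesssim\eps^{-i-1}[\zeta]_{i+1}$ for every $\zeta$. Applying (A2) with $i,j\in\{1,k\}$ to the parts of $z$ and $z'$ therefore gives
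\[
\|\omega\|\lesssim\theta\,\cK(z),\qquad|(\omega,\eps^2\Delta z')|\lesssim\cK(z)\cK(z').
\]
By the definition of $R_h$ we have $\Pi_0R_hz=T_h(\ph-\Lambda\omega)$. Hence $(T-T_h)\ph=\omega-\Lambda T_h\omega$, which proves the first bound. The second follows from
\[
((T-T_h)\ph,\psi)=(\omega,\psi-\Lambda T_h\psi)=-(\omega,\eps^2\Delta z')+\Lambda(\omega,(T-T_h)\psi).\qedhere
\]
\end{proof}

\subsection{Backward error estimate}

\begin{theorem}\label{thm:backward}
There is $\theta_1>0$ such that the following holds if $\theta\le\theta_1$ and $\theta^{2k}\le\eps$. Let $u_h,\mu_h\in V_h$ satisfy \eqref{eq:s2}, and set
\[
U=\Pi_0u_h,\qquad M=\Pi_0\mu_h,\qquad A=|\mu_h|_a .
\]
Assume that $E_h(u_h)\lesssim1$ and $A\le\eps^{-1/2}$. Then there is $w\in H^2_N$ with
\begin{gather}
\|w\|_{L^\infty}+\eps\|\nabla w\|_{L^\infty}+\eps^2\|\Delta w\|_{L^\infty}\lesssim1,\label{eq:b1}\\
\eps^{-1}\|w-U\|+\|-\eps\Delta w+\eps^{-1}W'(w)-\bar M\|\lesssim1+A,\label{eq:b2}\\
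|E(w)-E_h(u_h)|\lesssim\eps^{1/2}(1+A),\label{eq:b3}
\end{gather}
and such that, for every admissible $B$,
\begin{equation}\label{eq:b4}
\Big|\int_\Omega\Sigma_\eps(w):\nabla B-\int_\Omega U\dv(B\,J\mu_h)\Big|\lesssim\|B\|_{C^k}\Big(\frac{\theta^{2k}}\eps+\theta^2A^2+\eps^{1/2}(1+A)\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: reconstruction.} Put $F=\eps M+g(U)$. Equation \eqref{eq:s2} states that $U=T_hF$. Define
\[
z=TF,\qquad e=z-U=(T-T_h)F,\qquad D=\|e\|+\eps A .
\]
Then $\bar e=0$, and $z$ solves
\begin{equation}\label{eq:z}
-\eps\Delta z+\eps^{-1}W'(z)=M+r,\qquad r=\eps^{-1}\big(g(U)-g(z)\big).
\end{equation}
Taking $v=1$ in \eqref{eq:s2} and using $|W'|\lesssim\sqrt W$ gives $|\bar M|\lesssim\eps^{-1/2}$. Lemma~\ref{lem:J} gives $\|M-\bar M\|\lesssim A$.

\emph{Step 2: a smooth function close to $U$.} Define
\[
w_0=U,\qquad w_{j+1}=T\big(\eps\bar M+g(w_j)\big),\qquad w=w_k .
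\]
The argument of $T$ is bounded in $L^\infty$. By Lemma~\ref{lem:reg}(c) and the equation for $w_j$, every $w_j$ with $j\ge1$ satisfies \eqref{eq:b1}.

Split $g(U)=g(Ju_h)+(g(U)-g(Ju_h))$. Lemmas~\ref{lem:J} and~\ref{lem:reg} give
\[
[w_1]_2\lesssim\eps\|\nabla Ju_h\|+\|U-Ju_h\|\lesssim\eps|u_h|_a\lesssim\eps^{1/2}.
\]
Parts (b) and (d) of Lemma~\ref{lem:reg} then give $[w_j]_{2j}\lesssim\eps^{1/2}$ by induction. Since $2k\ge k+1$,
\begin{equation}\label{eq:wreg}
[w]_{k+1}+[g(w)]_{k+1}\lesssim\eps^{1/2}.
\end{equation}

Next, $z-w_1=\eps T(M-\bar M)$, so $\|w_1-w_0\|\lesssim D$. As $g$ is Lipschitz continuous, $\|w_{j+1}-w_j\|\lesssim\|w_j-w_{j-1}\|$. Hence $\|U-w_j\|\lesssim D$ for $j\le k$. From $z-w=T\big(\eps(M-\bar M)+g(U)-g(w_{k-1})\big)$ we obtain
\begin{equation}\label{eq:zw}
\|U-w\|+\|z-w\|+[z-w]_2\lesssim D .
\end{equation}

\emph{Step 3: absorption.} By \eqref{eq:wreg} and \eqref{eq:zw}, $\cK(z)\lesssim\theta^k\eps^{1/2}+\theta D$. Lemma~\ref{lem:res} now gives
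\[
\|e\|\lesssim\theta^{k+1}\eps^{1/2}+\theta^2\|e\|+\theta^2\eps A .
\]
For $\theta_1$ small we absorb the middle term. With $\eta=\theta^k\eps^{1/2}+\theta\eps A$, and using $\theta^k\le\eps^{1/2}$, we arrive at
\begin{equation}\label{eq:eta}
\|e\|\lesssim\theta\eta,\qquad\theta D+\cK(z)\lesssim\eta,\qquad D+\eta\lesssim\eps(1+A).
\end{equation}
This proves \eqref{eq:b2}, because
\[
-\eps\Delta w+\eps^{-1}W'(w)=\bar M+\eps^{-1}\big(g(w_{k-1})-g(w_k)\big).
\]

\emph{Step 4: the energy.} We have
\[
\eps^2\|\nabla z\|^2+\Lambda\|z\|^2=(F,z),\qquad\eps^2|u_h|_a^2+\Lambda\|U\|^2=(F,U),
\]
and $W(z)-W(U)=(\Lambda U-F+\eps M)e+O(e^2)$. Combining these identities and using $\bar e=0$ gives
\[
\eps\big(E(z)-E_h(u_h)\big)=-\tfrac12(F,e)+\eps(M-\bar M,e)+O(\|e\|^2).
\]
By Lemma~\ref{lem:res}, $|(F,e)|\lesssim\cK(z)^2\lesssim\eta^2$. Therefore
\[
|E(z)-E_h(u_h)|\lesssim\eps(1+A)^2\lesssim\eps^{1/2}(1+A)\lesssim1 .
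\]
Since $\sqrt W$ is Lipschitz continuous, \eqref{eq:zw} and $E(z)\lesssim1$ imply
\begin{equation}\label{eq:swap}
\|\rho_\eps(z)-\rho_\eps(w)\|_{L^1}+\|\Sigma_\eps(z)-\Sigma_\eps(w)\|_{L^1}\lesssim\eps^{-1/2}D+\eps^{-1}D^2\lesssim\eps^{1/2}(1+A).
\end{equation}
This proves \eqref{eq:b3}.

\emph{Step 5: the spurious force.} Let $\|B\|_{C^k}\le1$. By \eqref{eq:stress} and \eqref{eq:z},
\begin{equation}\label{eq:force}
\int_\Omega\Sigma_\eps(z):\nabla B=-(M,B\cdot\nabla z)-(r,B\cdot\nabla z).
\end{equation}
For the first term we integrate by parts:
\[
-(M,B\cdot\nabla z)=\int_\Omega U\dv(B\,J\mu_h)+\int_\Omega e\dv(B\,J\mu_h)-(M-J\mu_h,B\cdot\nabla z).
\]
The last two terms are $\lesssim\|e\|(A+|\bar M|)+hA\eps^{-1/2}\lesssim\eps^{1/2}(1+A)$.

For the second term in \eqref{eq:force}, a direct application of the Cauchy--Schwarz inequality would give $\theta^{k+1}/\eps$ in place of $\theta^{2k}/\eps$. We use duality instead. Pointwise,
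\[
\eps r=-g'(w)e+O\big(|e|(|U-w|+|z-w|)\big).
\]
We also have $\|r\|\lesssim\eps^{-1}\|e\|$, $\|\nabla(z-w)\|\lesssim\eps^{-1}D$ and $\|\nabla w\|_{L^\infty}\lesssim\eps^{-1}$. Hence
\[
(r,B\cdot\nabla z)=-\eps^{-1}(e,\psi)+O(\eps^{-2}\|e\|D),\qquad\psi=B\cdot\nabla g(w).
\]
By \eqref{eq:wreg}, $\|\psi\|+[\psi]_{k-1}\lesssim\eps^{-1/2}$. Lemma~\ref{lem:reg}(a) then gives $\cK(T\psi)\lesssim\theta^k\eps^{-1/2}\le\eta/\eps$. Lemma~\ref{lem:res} and \eqref{eq:eta} yield $|(e,\psi)|\lesssim\eta^2/\eps$ and $\|e\|D\lesssim\eta^2$. Consequently
\[
|(r,B\cdot\nabla z)|\lesssim\frac{\eta^2}{\eps^2}\lesssim\frac{\theta^{2k}}\eps+\theta^2A^2 .
\]
Together with \eqref{eq:swap}, this proves \eqref{eq:b4}.
\end{proof}

\section{The sharp interface limit}\label{sec:limit}

\subsection{The discrepancy}

The bound $\tr N_t\le1$ requires control of the discrepancy $\xi_\eps(w)=\frac\eps2|\nabla w|^2-\eps^{-1}W(w)$. The next lemma is a variant of the discrepancy estimate in \cite{Chen96}. Thanks to \eqref{eq:b1} it has a short proof.

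\begin{lemma}\label{lem:disc}
Consider a sequence $\eps\to0$ and functions $w\in H^2_N$ that satisfy \eqref{eq:b1} and $E(w)\lesssim1$. Suppose that $v=-\eps\Delta w+\eps^{-1}W'(w)$ satisfies $\eps\|v\|^2\to0$. Then $\int_\Omega\xi_\eps(w)^+\to0$.
\end{lemma}

\begin{proof}
Fix $0<\alpha<\frac12$ and let $S=\{|w|<1-\alpha\}$. The energy bound gives $|S|\le C_\alpha\eps$.

Let $\zeta(s)=s-\operatorname{sign}s$ for $|s|\ge1-\alpha$, and let $\zeta$ be linear in between. Then $\zeta W'\ge0$ and $\zeta^2\lesssim W$. Testing the equation for $w$ with $\zeta(w)$ gives
\[
\int_{\Omega\setminus S}\eps|\nabla w|^2\le\frac\alpha{1-\alpha}\int_S\eps|\nabla w|^2+\|v\|\,\|\zeta(w)\|\lesssim\alpha+\eps^{1/2}\|v\| .
\]

To treat $S$, fix $\beta>0$. We claim that there is $L$ such that, for all small $\eps$ in the sequence,
\begin{equation}\label{eq:blow}
\eps^{-d}\int_{B_{L\eps}(x)\cap\Omega}|\eps v|^2\le\frac1L\quad\Longrightarrow\quad\eps\,\xi_\eps(w)(x)\le\beta .
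\end{equation}
Otherwise there are $L\to\infty$, a subsequence $\eps\to0$, and points $x$ violating \eqref{eq:blow}. By \eqref{eq:b1} and elliptic estimates, the rescaled functions $y\mapsto w(x+\eps y)$ are precompact in $C^1_{\rm loc}$, up to the boundary. A limit is a bounded solution of $\Delta w=W'(w)$, either in $\R^d$ or in a half-space with the Neumann condition. In the second case we extend it by even reflection. At the origin it satisfies $\frac12|\nabla w|^2-W(w)\ge\beta$, which contradicts Theorem~\ref{thm:modica}(b).

By Fubini's theorem and Chebyshev's inequality, the hypothesis in \eqref{eq:blow} fails on a set of measure $\lesssim L^{d+1}\eps^2\|v\|^2=o(\eps)$. Since $\eps\xi_\eps(w)\lesssim1$ everywhere, we obtain
\[
\limsup\int_\Omega\xi_\eps(w)^+\le C\alpha+C_\alpha\beta .
\]
Now let first $\beta\to0$ and then $\alpha\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

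We write $U$, $M$ and $A$ as in Theorem~\ref{thm:backward}; they are now piecewise constant functions of time. We pass to subsequences without relabelling. By \eqref{eq:cond}, $\theta\to0$ and $\theta^{2k}/\eps\to0$. By Lemma~\ref{lem:energy},
\[
\sup_tE_h(u_h(t))+\int_0^\infty A^2\lesssim1 .
\]
By Helly's theorem we may assume that $E_h(u_h(t))\to\cE(t)$ for every $t\ge0$.

\emph{Step 1: compactness.} Lemma~\ref{lem:J} gives $\|Ju_h-U\|\lesssim\theta\eps^{1/2}$, and hence $E(Ju_h(t))\lesssim1$ for all $t$. Let $\mathcal C$ be the set of all $u\in BV(\Omega;\{\pm1\})$ with $\bar u=\bar u_0$ and $P(u)\le C$, for a sufficiently large $C$. It is compact in $L^2(\Omega)$. Theorem~\ref{thm:modica}(a), applied at arbitrary times, shows that
\begin{equation}\label{eq:near}
\sup_{t\ge0}\operatorname{dist}_{L^2}(U(t),\mathcal C)\to0 .
\end{equation}
For $\ph\in H^2_N$, test \eqref{eq:s1} with $R_h\ph$ and sum over the steps:
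\begin{equation}\label{eq:mass}
(U(m\tau)-U(0),\Pi_0R_h\ph)=\int_0^{m\tau}(M-\bar M,\Delta\ph).
\end{equation}
Since $\|M-\bar M\|\lesssim A$ and $\|\Pi_0R_h\ph-\ph\|\lesssim h^2\|\ph\|_2$, it follows that
\[
|(U(t)-U(s),\ph)|\lesssim\big((|t-s|+\tau)^{1/2}+h^2\big)\|\ph\|_2 .
\]
By the Arzel\`a--Ascoli argument, $U(t)$ converges weakly to some weakly continuous $u(t)$, locally uniformly in time. The weak and strong topologies coincide on $\mathcal C$. By \eqref{eq:near}, the convergence is therefore strong and locally uniform, and $u\in C([0,\infty);\mathcal C)$.

\emph{Step 2: the chemical potential.} Define the set of good times
\[
\cG=\{t>0:A(t)\le\min(\theta^{-1/2},\eps^{-1/4})\}.
\]
The measure of its complement tends to zero. For $t\in\cG$, Theorem~\ref{thm:backward} provides a function $w(t)$. The quantity $\|w-U\|$ and the right hand sides of \eqref{eq:b3} and \eqref{eq:b4} tend to zero uniformly on $\cG$. This is the point at which the mesh condition is used.

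Every $u\in\mathcal C$ is nonconstant, so there is an admissible $B$ with $\int u\dv B>2$. By compactness, finitely many such fields serve for all of $\mathcal C$. By \eqref{eq:near}, for small $\eps$ and every $t$, one of them satisfies $\int U(t)\dv B\ge1$. Insert this field in \eqref{eq:b4} and write $J\mu_h=\bar M+(J\mu_h-\bar M)$. This gives
\begin{equation}\label{eq:mean}
|\bar M(t)|\lesssim1+A(t)\qquad\text{for }t\in\cG .
\end{equation}
Let $\tilde\mu=J\mu_h$ on $\cG$ and $\tilde\mu=J\mu_h-\bar M$ at the other times. Then $\tilde\mu$ is bounded in $L^2(0,T;H^1(\Omega))$ for each $T$, and we may assume that it converges weakly to some $\mu$. Since the complement of $\cG$ has vanishing measure, $1_\cG J\mu_h$ has the same weak limit. By Lemma~\ref{lem:J}, $M-\bar M\rightharpoonup\mu-\bar\mu$ in $L^2(0,T;L^2(\Omega))$.

\emph{Step 3: {\rm(W1)} and {\rm(W4)}.} Passing to the limit in \eqref{eq:mass} gives (W1) for $\ph\in H^2_N$, and this space is dense in $H^1(\Omega)$. For such $\ph$ we also have $|R_h\ph|_a^2\to\|\nabla\ph\|^2$ and
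\[
A^2\ge2a_h(\mu_h,R_h\ph)-|R_h\ph|_a^2=2(M-\bar M,-\Delta\ph)-|R_h\ph|_a^2 .
\]
Let $\ph$ be a step function in time with values in $H^2_N$. Integrate over $(s,t)$, pass to the limit, and take the supremum over $\ph$. The result is
\[
\int_s^t\|\nabla\mu\|^2\le\liminf\int_s^tA^2 .
\]
Now (W4) follows from \eqref{eq:energy} and $\tau/\eps^3\to0$.

\emph{Step 4: {\rm(W2)} and {\rm(W3)}.} The functions $1_\cG\rho_\eps(w)$ and $1_\cG\,\eps\nabla w\otimes\nabla w$ are bounded in $L^\infty(0,\infty;L^1(\Omega))$. We may assume that they converge weakly-$*$, in the dual of $L^1(0,\infty;C(\overline\Omega))$, to $\lambda_t$ and $N_t\lambda_t$ with $N_t\ge0$. By \eqref{eq:b3}, $\lambda_t(\overline\Omega)=\cE(t)$ for almost every $t$.

By \eqref{eq:b2} and \eqref{eq:mean}, $\|-\eps\Delta w+\eps^{-1}W'(w)\|\lesssim\eps^{-1/4}$ on $\cG$. Lemma~\ref{lem:disc}, applied at arbitrary good times, gives $\sup_{t\in\cG}\int\xi_\eps(w)^+\to0$. Since $\eps|\nabla w|^2=\rho_\eps(w)+\xi_\eps(w)$, we conclude that $\tr N_t\le1$.

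Multiply the expression estimated in \eqref{eq:b4} by $1_\cG$ and by a test function in time, and integrate. As $U$ converges strongly and $1_\cG J\mu_h$ converges weakly, the limit is (W2), first for a countable dense set of fields $B$ and then for all of them.

For $p\in\R^d$, Young's inequality gives
\[
|p\cdot\nabla\Phi(w)|\le\rho_\eps(w)-\tfrac\eps2|\nabla w|^2+\tfrac\eps2(p\cdot\nabla w)^2 .
\]
Since $1_\cG\Phi(w)\to\frac\sigma2u$ in $L^1((0,T)\times\Omega)$, lower semicontinuity yields, for almost every $t$ and all $p$,
\begin{equation}\label{eq:p}
\tfrac\sigma2|p\cdot\nabla u(t)|\le\big(1-\tfrac12\tr N_t+\tfrac12N_tp\cdot p\big)\lambda_t .
\end{equation}
For $|p|=1$ the bracket is at most one, which proves (W3).

Finally, suppose that $\cE(t)=\sigma P(u(t))$. Then (W3) forces $\lambda_t=\frac\sigma2|\nabla u(t)|$. Thus \eqref{eq:p} says that, almost everywhere with respect to $\lambda_t$,
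\[
|p\cdot\nu|\le1-\tfrac12\tr N_t+\tfrac12N_tp\cdot p\qquad\text{for all }p .
\]
The choice $p=\nu$ shows that $N_t=\gamma\,\nu\otimes\nu$ for some $\gamma$. The choice $p=s\nu$ gives $s\le1+\frac\gamma2(s^2-1)$ for all $s>0$, with equality at $s=1$. Hence $\gamma=1$. \qed

\section{Sharpness of the mesh condition}\label{sec:pin}

Let $\Omega=\{1<|x|<4\}\subset\R^2$, and write $r=|x|$, $r_1=2$ and $r_2=3$. For $y=(y_1,y_2)$ let $u_y=1$ on $\{y_1<r<y_2\}$ and $u_y=-1$ elsewhere. The initial value is $u_*=u_{(r_1,r_2)}$.

The mesh depends on a fixed number $L\ge1$. We divide each of the two \emph{fine zones} $[r_i-L\eps,r_i+L\eps]$ into equal cells of length between $h/(2L)$ and $h/L$. We divide each of the three remaining intervals of $[1,4]$ into equal cells of length between $h/2$ and $h$. In the angle we use equal cells of length between $h/2$ and $h$. The resulting meshes of $\Omega$ are quasi-uniform and shape regular, with constants depending only on $L$.

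Let $V_h$ consist of the continuous functions which, on each cell, are polynomials of degree at most $k$ in each polar coordinate. By Example~\ref{ex:fem}, Assumption~\ref{ass:disc} holds. Let $q(s)=\tanh(s/\sqrt2)$, so that $q'=G(q)$. We take $u_h^0$ to be the Lagrange interpolant of
\[
\ph_\eps(r)=q\Big(\frac{r-r_1}\eps\Big)\,q\Big(\frac{r_2-r}\eps\Big).
\]

\begin{theorem}[Pinning]\label{thm:pin}
For every $k\ge1$ there are constants $L,C_0,C_1,\theta_0>0$ such that, if
\[
\frac{h^{2k}}{\eps^{2k+1}}\ge C_0,\qquad\frac h\eps\le\theta_0,\qquad\tau\le\eps^3,
\]
then
\begin{equation}\label{eq:pin}
\sup_{m\ge0}\|u_h^m-u_*\|^2\le C_1\eps .
\end{equation}
If also $h/\eps\to0$, then the initial data satisfy the hypotheses of Theorem~\ref{thm:main}, but the limit $u(t)\equiv u_*$ is not a varifold solution.
\end{theorem}

The angular average of a function in $V_h$ lies in $V_h$. Hence the solution of the scheme restricted to radial functions solves the full scheme, and by uniqueness $u_h^m$ is radial. In the rest of this section $\|\cdot\|$ is the norm of $L^2(1,4)$, and
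\[
\Er(u)=\frac{E(u)}{2\pi}=\int_1^4\rho_\eps(u)\,r\dd r .
\]
We assume that $\theta$ and $L\eps$ are small. The constants $c$ and $C$ do not depend on $L$.

\begin{lemma}\label{lem:upper}
We have $\|u_h^0-u_*\|^2\le C\eps$ and $\Er(u_h^0)\le5\sigma+C\eps+C\theta^{2k}/L$.
\end{lemma}

\begin{proof}
Let $\iota=u_h^0-\ph_\eps$. We have $|\eps^{k+1}\ph_\eps^{(k+1)}(r)|\le C\sum_ie^{-|r-r_i|/\eps}$. Cellwise interpolation estimates give
\[
\eps\|\iota'\|^2+\eps^{-1}\|\iota\|^2\le C\theta^{2k}(L^{-2k}+e^{-L})\le C\theta^{2k}/L .
\]
This and $\|\ph_\eps-u_*\|^2\le C\eps$ prove the first bound.

Up to terms that are exponentially small in $1/\eps$, we have $\Er(\ph_\eps)=(r_1+r_2)\sigma=5\sigma$ and $\eps^2\ph_\eps''=W'(\ph_\eps)$. As $\iota$ vanishes at the endpoints, the first variation of $\Er$ at $\ph_\eps$ in the direction $\iota$ equals $-\eps\int\ph_\eps'\iota\dd r$ up to such terms. It is therefore at most $C\eps$. Since $W''$ is bounded, Taylor's formula gives the second bound.
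\end{proof}

The next lemma shows that an interface outside the fine zones costs additional energy of order $\theta^{2k}$.

\begin{lemma}\label{lem:lower}
Let $\kappa_0=1/200$. Let $u\in V_h$ be radial, with $\|u-u_*\|^2\le\kappa_0$ and $\Er(u)\le5\sigma+\kappa_0$. Then there is $y=(y_1,y_2)$ with $|y_i-r_i|\le1/25$ such that $\|u-u_y\|^2\le C\eps$. If $|y_i-r_i|\ge(L+1)\eps$ for some $i$, then
\[
\Er(u)\ge\sigma(y_1+y_2)-C\eps+c\,\theta^{2k}.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/50$. The set where $uu_*\le0$ has measure at most $\kappa_0<\delta/2$. Outside it $|u-u_*|^2\le CW(u)$, and $\int W(u)\le C\eps$. Hence there are points
\[
a_i\in(r_i-2\delta,r_i-\delta),\qquad b_i\in(r_i+\delta,r_i+2\delta)
\]
at which $|u-u_*|^2\le C\eps$. Let $y_i$ be the first zero of $u$ to the right of $a_i$. Then $y_i\le r_i+\delta/2$, so $y_i+\eps\le b_i$.

\emph{Distance to $u_y$.} We claim that $uu_y\ge-\frac12$ everywhere. Recall that $\rho_\eps(u)\ge|\Phi(u)'|$. The two passages from $a_i$ to $b_i$ contribute at least $(5-4\delta)\sigma-C\eps$ to $\Er(u)$. A point with $uu_y<-\frac12$ cannot lie in $(a_i,y_i)$. Anywhere else it would force an additional variation of $\Phi(u)$ of at least $\Phi(\frac12)>\sigma/4$. This contradicts $\Er(u)\le5\sigma+\kappa_0$ and proves the claim. Therefore $|u-u_y|^2\le CW(u)$ pointwise, and $\|u-u_y\|^2\le C\eps$.

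\emph{Energy of one passage.} Let $f=u$ for $i=1$ and $f=-u$ for $i=2$. Then
\[
\rho_\eps(u)=\Phi(f)'+\frac1{2\eps}\big(\eps f'-G(f)\big)^2 .
\]
On $(a_i,y_i)$ we have $f<0$, so $\Psi=\Phi(f)+\sigma/2$ satisfies $|\Psi|\le CW(f)$. Integration by parts gives
\[
\int_{a_i}^{y_i}\rho_\eps(u)\,r\dd r\ge\frac\sigma2y_i-a_i\Psi(a_i)-\int_{a_i}^{y_i}\Psi\dd r\ge\frac\sigma2y_i-C\eps .
\]
On $(y_i,b_i)$ we use $r\ge y_i\ge1$ and $\Phi(f(b_i))\ge\sigma/2-C\eps$. With $\hat f(s)=f(y_i+\eps s)$, we obtain altogether
\begin{equation}\label{eq:passage}
\int_{a_i}^{b_i}\rho_\eps(u)\,r\dd r\ge\sigma y_i-C\eps+\frac12\int_0^1\big(\hat f'-G(\hat f)\big)^2\dd s .
\end{equation}

\emph{Cost of the coarse cells.} We have $\hat f(0)=q(0)=0$, and $G$ is Lipschitz continuous. Gronwall's inequality gives
\[
\|\hat f'-q'\|_{L^2(0,1)}\le C\|\hat f'-G(\hat f)\|_{L^2(0,1)} .
\]
If $|y_i-r_i|\ge(L+1)\eps$, then $\hat f'$ is a piecewise polynomial of degree $k-1$ on cells of length between $\theta/2$ and $\theta$. Since $q$ is analytic and not a polynomial, $|q^{(k+1)}|\ge c$ on some fixed subinterval of $(0,1)$. This subinterval contains at least $c/\theta$ cells. On each of them, Rodrigues' formula shows that the component of $q'$ along the Legendre polynomial of degree $k$ has squared norm at least $c\,\theta^{2k+1}$. Hence $\|\hat f'-q'\|^2_{L^2(0,1)}\ge c\,\theta^{2k}$. Summing \eqref{eq:passage} over $i$ completes the proof.
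\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
Fix $L$ so large that Lemma~\ref{lem:upper} gives $\Er(u_h^0)\le5\sigma+C\eps+\frac c2\theta^{2k}$, where $c$ is the constant of Lemma~\ref{lem:lower}. The hypotheses imply $\eps\le\theta^{2k}/C_0$, so a small $\theta_0$ also makes $\eps$ small. By \eqref{eq:energy} we may therefore assume that $\Er(u_h^m)\le\Er(u_h^0)\le5\sigma+\kappa_0$ for all $m$.

Let $X_m=\eps^{-1/2}\|u_h^m-u_*\|$. By \eqref{eq:energy} and \eqref{eq:incr},
\[
\|u_h^m-u_h^{m-1}\|^2\le C(\tau/\eps)^{1/2}\le C\eps .
\]
Hence $|X_m-X_{m-1}|\le C_2$, with $C_2$ independent of $L$ and $C_0$.

Suppose that $\eps X_m^2\le\kappa_0$. Take $y$ from Lemma~\ref{lem:lower} and put $Y=(|y_1-r_1|+|y_2-r_2|)/\eps$. Since $\|u_y-u_*\|^2=4\eps Y$, we have $|X_m-2\sqrt Y|\le C$. If $Y\ge2(L+1)$, the two lemmas give
\[
5\sigma-\sigma\eps Y-C\eps+c\,\theta^{2k}\le5\sigma+C\eps+\tfrac c2\theta^{2k},
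\]
and so $\sigma Y\ge\frac c2C_0-2C$.

Choose $R\ge2\sqrt{2(L+1)}+C$ so large that also $X_0\le R$. Then choose $C_0$ so large that $\sigma Y\ge\frac c2C_0-2C$ implies $X_m>R+C_2$. Finally, reduce $\theta_0$ so that $\eps(R+C_2)^2\le\kappa_0$. We have shown that no $X_m$ lies in the interval $(R,R+C_2]$. By induction $X_m\le R$ for all $m$, which proves \eqref{eq:pin}.

If $\theta\to0$, then Lemma~\ref{lem:upper} and Theorem~\ref{thm:modica}(a) give $u_h^0\to u_*$ and $E(u_h^0)\to10\pi\sigma=\sigma P(u_*)$. Suppose that $u(t)\equiv u_*$ were a varifold solution. By (W1), $\mu$ is constant in space at almost every time. By (W3) and (W4), $\lambda_t$ is $\sigma$ times arc length on the two circles. Let $\alpha_i$ and $\beta_i$ be the averages over the $i$th circle of the radial and the angular diagonal entry of $N_t$. They satisfy $\alpha_i,\beta_i\ge0$ and $\alpha_i+\beta_i\le1$. For $B=b(r)x/r$ with $b\in C_c^\infty(1,4)$, condition (W2) reads
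\[
\sigma\sum_{i=1}^2\big((1-\alpha_i)r_ib'(r_i)+(1-\beta_i)b(r_i)\big)=2\mu\big(r_2b(r_2)-r_1b(r_1)\big).
\]
The values $b'(r_i)$ are arbitrary, so $\alpha_i=1$ and $\beta_i=0$. The values $b(r_i)$ then give $\sigma=2\mu r_2$ and $\sigma=-2\mu r_1$, which is impossible.
\end{proof}

\begin{remark}
Estimate \eqref{eq:pin} applies in particular when $h/\eps$ is any fixed small number and $\eps\to0$. The mesh that causes the pinning is slightly refined near the initial interface, as an adapted mesh would be. Theorem~\ref{thm:pin} shows that \eqref{eq:cond} is sharp within the class of quasi-uniform meshes. It does not assert that the condition is necessary on each individual mesh, for instance on a uniform one.
\end{remark}

\section{Conclusion}

We have identified $h^{2k}/\eps^{2k+1}$ as the quantity that decides whether a method of order $k$ for the Cahn--Hilliard equation has the correct sharp interface limit. When it tends to zero, finite element and nonconforming virtual element solutions subconverge for all times to varifold solutions of the Mullins--Sekerka flow. When it exceeds a constant, the mesh can freeze the interface. The number of cells across the interface must therefore grow faster than $\eps^{-1/(2k)}$ if convergence is to be guaranteed on all quasi-uniform meshes. This gives a quantitative reason to use higher order methods for phase field problems.

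As in the result of \cite{Chen96} for the equation itself, the convergence is along subsequences and the limit is a weak solution. We have not proved a rate of convergence, or convergence to the classical solution under \eqref{eq:cond} alone. The untruncated quartic potential without an $L^\infty$ bound, and primal $H^2$ discretizations, also remain open.

\end{document}
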